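# Bichromatic (3+ε)-spanners from cones and portals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fung and Tóth proved that $n$ red and blue points in the plane have a bichromatic $(3+\varepsilon)$-spanner with $O(n/\sqrt\varepsilon)$ edges, computable in $O(n\log n/\sqrt\varepsilon)$ time. We give a short, self-contained proof, which also lowers the time to $O(n\log n+n/\sqrt\varepsilon)$. A separate short argument, built on the same reduction, shows that $O(n\log(2/\varepsilon))$ edges suffice.

## 1. Introduction

Let $R$ (red) and $B$ (blue) be disjoint sets in the plane with $n$ points in total. Let $K(R,B)$ be the complete bipartite graph on them, with Euclidean edge lengths. A subgraph $H$ of $K(R,B)$ is a *bichromatic $t$-spanner* if $d_H(r,b)\le t|rb|$ for all $r\in R$ and $b\in B$, where $d_H$ is the shortest-path distance in $H$.

**Known results.** Bose, Carmi, Couture, Maheshwari, Morin and Smid [3] showed that stretch below 3 can require $\Omega(n^2)$ edges. For fixed $\varepsilon$, they obtained stretch $5+\varepsilon$ with $O(n)$ edges and stretch $3+\varepsilon$ with $O(n\log n)$ edges. Fung and Tóth [6, Theorem 1] removed the logarithm: they construct a $(3+\varepsilon)$-spanner with $O(n/\sqrt\varepsilon)$ edges in $O(n\log n/\sqrt\varepsilon)$ time. They also give a lower bound of $\Omega(n\log\log\varepsilon^{-1})$ edges. I know of no other proof of their upper bound and no improvement of it.

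**What is new.** The main contribution is a simpler proof of their theorem, with a slightly better running time.

> **Theorem 1.** For every $\varepsilon\in(0,1)$ and every 2-colored set of $n$ points in the plane, a bichromatic $(3+\varepsilon)$-spanner with $O(n/\sqrt\varepsilon)$ edges can be constructed deterministically in $O(n\log n+n/\sqrt\varepsilon)$ time.

The proof in [6] uses tilings by thin rectangles in $\Theta(1/\sqrt\varepsilon)$ orientations, with two shifts and eleven interleaved families of scales. Its construction has four cases. Its edges are counted by two charging schemes, one of which requires an analysis of compressed nonatrees.

Here, a $\Theta$-graph with 32 cones shows that each point needs further edges at only $O(1)$ scales. At those scales we add double stars, guided by the ordinary square grid. Every point chooses $O(1/\sqrt\varepsilon)$ neighbors, so no charging argument is needed. The whole proof is in Section 2 and uses no outside geometric result.

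Section 4, which is not needed for Theorem 1, improves the dependence of the size on $\varepsilon$ exponentially.

> **Theorem 2.** Every 2-colored set of $n$ points in the plane has
>
> (a) a bichromatic 3-spanner with $O(n\log n)$ edges, and
>
> (b) for every $\varepsilon\in(0,1)$, a bichromatic $(3+\varepsilon)$-spanner with $O(n\log(2/\varepsilon))$ edges.

**Borrowed ideas.** $\Theta$-graphs are due to Clarkson [4] and Keil [7], and the sweep that computes them is standard [9, Chapter 4]. Double stars, and the idea of giving each point star edges at only $O(1)$ scales, appear in [6]. Portals on dyadic squares come from Arora [1]. Spacing auxiliary points $\sqrt\varepsilon$ apart is the device behind the Steiner spanners of Le and Solomon [8]. Section 4 uses least-element lists [5] and backwards analysis [10].

## 2. Proof of Theorem 1

### Construction

Let $m=\lceil 1/\sqrt\varepsilon\,\rceil$. A *dyadic square* is a set $[i\lambda,(i+1)\lambda]\times[j\lambda,(j+1)\lambda]$, where $i,j\in\mathbb Z$ and the side $\lambda$ is an integer power of 2.

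1. **Arcs.** Partition $\mathbb R^2\setminus\{0\}$ into 32 half-open cones of angle $\pi/16<1/5$. For each input point $p$ and each cone $C$, consider the points of the other color in $p+C$. If there are any, draw an *arc* from $p$ to one whose projection on the bisector of $C$ is smallest.

2. **Clients.** An input point $p$ is a *client* of a dyadic square $Q$ of side $\lambda$ if $\operatorname{dist}(p,Q)<4\lambda$ and some arc leaving $p$ has length in $(\lambda,9\lambda)$.

3. **Double stars.** For each dyadic square $Q$ with clients of both colors, place $4m$ equally spaced *portals* on its boundary, including the corners. For each portal $z$, let $r_z$ be a red client of $Q$ nearest to $z$, and let $b_z$ be a blue client of $Q$ nearest to $z$. Join every red client of $Q$ to $b_z$, and every blue client of $Q$ to $r_z$.

The graph $G\subseteq K(R,B)$ consists of the arcs, taken as undirected edges, and the edges of Step 3. The portals are not vertices of $G$.

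### Size

A point $p$ has at most 32 outgoing arcs. Each arc length lies in $(\lambda,9\lambda)$ for at most 4 powers of two $\lambda$. For each $\lambda$, at most $9^2$ dyadic squares of side $\lambda$ are at distance less than $4\lambda$ from $p$. Hence

$$\text{every point is a client of } O(1) \text{ squares.}\tag{1}$$

A point chooses at most $4m$ neighbors in each of these squares. So $G$ has $O(nm)=O(n/\sqrt\varepsilon)$ edges.

### Stretch

Consider $r\in R$ and $b\in B$, and put $L=|rb|$. Let $r\to b'$ be the arc of $r$ in the cone that contains $b$, and let $b\to r'$ be the arc of $b$ in the cone that contains $r$. Projection on the bisector multiplies the length of a vector in a cone by a factor between $\cos(\pi/32)$ and 1. By the choice of the arcs,

$$|rb'|,\ |br'|\ \le\ L/\cos(\pi/32)\ <\ 1.01\,L.\tag{2}$$

Call the pair $(r,b)$ *hard* if both of these arcs are longer than $L/4$.

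**Lemma 3 (only hard pairs matter).** *Let $t\ge3$. If $H\subseteq K(R,B)$ contains all arcs and $d_H(r,b)\le t|rb|$ for every hard pair $(r,b)$, then $H$ is a bichromatic $t$-spanner.*

*Proof.* Suppose not, and take a shortest pair $(r,b)$ with $d_H(r,b)>tL$. This pair is not hard, so by (2) the sum $s=|rb'|+|br'|$ satisfies $0<s<1.26L$.

Rotate $b'$ about $r$ onto the ray from $r$ through $b$, and rotate $r'$ about $b$ onto the ray from $b$ through $r$. Both angles are less than $1/5$, so the two points move by at most $s/5$ in total. Afterwards they are at distance $|L-s|$. Therefore

$$|r'b'|\ \le\ |L-s|+s/5\ \le\ L-s/3 .$$

The last inequality is clear for $s\le L$. For $s>L$ it says $s\le\frac{30}{23}L$, which holds because $\frac{30}{23}>1.3$.

Thus $(r',b')$ is a shorter pair than $(r,b)$, and minimality gives

$$d_H(r,b)\ \le\ |rb'|+t|b'r'|+|r'b|\ \le\ s+t(L-s/3)\ \le\ tL,$$

a contradiction. ∎

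**Lemma 4 (hard pairs share a portal).** *If $(r,b)$ is hard, then $r$ and $b$ are clients of a common dyadic square $Q$ of side $\lambda\le L/4$, and some portal $z$ of $Q$ satisfies $|rz|+|zb|\le(1+\varepsilon/8)L$.*

*Proof.* Let $\lambda$ be the power of 2 with $4\lambda\le L<8\lambda$. Let $Q$ be a dyadic square of side $\lambda$ containing the midpoint of $rb$. Both $r$ and $b$ are within distance $L/2<4\lambda$ of $Q$. By hardness and (2), the arcs $r\to b'$ and $b\to r'$ have lengths in $(\lambda,9\lambda)$. So $r$ and $b$ are clients of $Q$.

Every point of $Q$ is at distance at least $L/2-\sqrt2\lambda>\lambda/2$ from both $r$ and $b$. Hence the segment $rb$ meets the boundary of $Q$ at a point $w$, and $|rw|,|wb|>\lambda/2$. Choose a portal $z=w+e$ with $|e|\le\lambda/(2m)$, and let $u=(b-r)/L$. The inequality $\sqrt{x^2+y}\le x+y/(2x)$, valid for $x>0$ and $y\ge -x^2$, gives

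$$|rz|=\sqrt{|rw|^2+2|rw|\langle u,e\rangle+|e|^2}\ \le\ |rw|+\langle u,e\rangle+|e|^2/\lambda,$$

$$|zb|=\sqrt{|wb|^2-2|wb|\langle u,e\rangle+|e|^2}\ \le\ |wb|-\langle u,e\rangle+|e|^2/\lambda .$$

Adding these, $|rz|+|zb|\le L+\lambda/(2m^2)\le L+\varepsilon L/8$. ∎

Now let $(r,b)$ be hard, and take $Q$ and $z$ from Lemma 4. The graph $G$ contains the walk

$$r,\ b_z,\ r_z,\ b,$$

whose middle edge is present because $r_z$ is itself a red client of $Q$. Each of the three edges has its red end within $|rz|$ of $z$ and its blue end within $|zb|$ of $z$. Hence

$$d_G(r,b)\le3\,(|rz|+|zb|)\le(3+\varepsilon)L .$$

By Lemma 3, $G$ is a bichromatic $(3+\varepsilon)$-spanner.

### Running time

We use the real RAM with floor and $\lfloor\log_2\rfloor$, as is usual for grids and quadtrees. Section 3 shows how to avoid these two operations.

For Step 1, fix a cone $C$ and take coordinates $(\xi,\eta)$ along its bounding rays, so that $q\in p+C$ means $\xi(q)>\xi(p)$ and $\eta(q)\ge\eta(p)$. Sweep the points by decreasing $\xi$, with red points first in case of ties. Keep the blue points seen so far in a balanced search tree ordered by $\eta$. Each node stores the point of its subtree with the smallest projection on the bisector. The arc of a red point is then found by one range-minimum query in $O(\log n)$ time. Doing this for both colors and all 32 cones takes $O(n\log n)$ time.

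For Step 2, list the $O(1)$ squares of each point and sort these $O(n)$ records by square. Step 3 scans the clients of each square twice per portal, which takes $O(nm)$ time by (1). Radix sort removes duplicate edges in $O(nm)$ time. The total is $O(n\log n+n/\sqrt\varepsilon)$, and Theorem 1 is proved. ∎

## 3. Two remarks

**Avoiding floor and logarithm.** The proof never uses that the squares are nested, so the grids can be chosen greedily.

Take the union of the intervals $[\ell/5,\ell]$ over all arc lengths $\ell$. It contains $L/4$ for every hard pair. Cover it greedily from the left by disjoint intervals $[\lambda,2\lambda)$, and use these values of $\lambda$ as the sides.

For each such $\lambda$, consider the points $p$ with an outgoing arc of length in $(\lambda,9\lambda)$. Cover the union of their intervals $[x(p)-4\lambda,\,x(p)+4\lambda]$ greedily by disjoint half-open intervals of length $\lambda$. Do the same for $y$, and use the closed products as the squares. Then (1) and Lemma 4 hold as before, and Step 2 needs only sorting and scanning, in $O(n\log n)$ time.

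**More colors and dimensions.** The argument also gives the size bound $O(n/\varepsilon^{(d-1)/2})$ stated in [6] for any number of colors in $\mathbb R^d$, with $d$ fixed. Use $O(1)$ cones of angular diameter at most $1/5$, and send each arc to a nearest differently colored point in its cone. Use dyadic cubes, with $\lambda$ now denoting the diameter. Place $O(m^{d-1})$ portals so that every boundary point is within $\lambda/(2m)$ of one. Two further changes are needed.

- In Lemma 3, $b'$ and $r'$ may have the same color. Then $b'$ and $b$ have different colors, and the same computation applies with $r'$ replaced by $b$ and $s=|rb'|$.
- In Step 3, sort the clients by distance from $z$, and join each client $p$ to the first client $f(p)$ of a different color. The map $f$ takes only two values, and they are adjacent. For differently colored clients $r,b$ we have $|zf(r)|\le|zb|$ and $|zf(b)|\le|zr|$. So the walk $r,f(r),f(b),b$, with a repeated vertex omitted, again has length at most $3(|rz|+|zb|)$.

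## 4. Proof of Theorem 2

We return to two colors in the plane and use one classical fact. Join two points of a finite planar set $P$ whenever some closed disk contains these two and no other point of $P$. This is the Delaunay graph of $P$, since such a disk can be shrunk until both points lie on its boundary. It is planar [2, Chapter 9], so it has at most $3|P|$ edges.

Write $H_k=1+\frac12+\dots+\frac1k$.

**Lemma 5.** *Let $X$ and $Y$ be disjoint, finite, nonempty sets in the plane, and let $k=|Y|$. There are edge sets $E_1,E_2\subseteq X\times Y$ with $|E_1|\le3|X|H_k$ and $|E_2|\le18kH_k$ such that the following holds. For all $r\in X$ and $b\in Y$ there is a walk $r,h,r',b$ with $rh,r'h\in E_1$ and $r'b\in E_2$, each of whose edges has length at most $|rb|$.*

*Proof.* Order $Y$ uniformly at random as $b_1,\dots,b_k$. For $r\in X$ and $b\in Y$, let $h(r,b)$ be the earliest point of $Y$ in the closed disk with center $r$ and radius $|rb|$. Let $E_1$ consist of all edges from $r$ to $h(r,b)$.

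Call $(h,b)\in Y\times Y$ *active* if $h=h(r,b)$ for some $r\in X$. For each active pair, choose such a point $r$ nearest to $b$, call it $r'$, and put $r'b$ in $E_2$.

Given $r$ and $b$, let $h=h(r,b)$ and let $r'$ be the point chosen for $(h,b)$. Then $rh,r'h\in E_1$ and $r'b\in E_2$. Moreover $|rh|\le|rb|$ and $|r'h|\le|r'b|\le|rb|$. It remains to count the edges.

Fix $r$ and list $Y$ by distance from $r$. The $j$-th point of this list is joined to $r$ in $E_1$ only if it is the earliest of the first $j$ in the random order. This has probability $1/j$, so $\mathbb E|E_1|\le|X|H_k$.

If $(b_i,b_j)$ is active and $i\ne j$, then $i<j$, and some closed disk contains $b_i$ and $b_j$ but none of $b_1,\dots,b_{i-1}$. So $b_ib_j$ is an edge of the Delaunay graph of $P=\{b_1,\dots,b_i,b_j\}$. For fixed $i<j$, conditioned on the set $P$, the pair $\{b_i,b_j\}$ is uniform among the pairs in $P$. The probability that it is such an edge is therefore at most $3(i+1)/\binom{i+1}2=6/i$. Thus

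$$\mathbb E|E_2|\ \le\ k+\sum_{i=1}^k (k-i)\frac6i\ \le\ 6kH_k .$$

By Markov's inequality, both claimed bounds hold together with probability at least $1/3$. ∎

Part (a) follows by taking $X=R$ and $Y=B$.

For part (b), keep Steps 1 and 2 of Section 2 and replace Step 3 as follows. Let $Q$ be a dyadic square of side $\lambda$ whose sets $R_Q$ and $B_Q$ of red and blue clients are both nonempty. The clients lie in a square of side $9\lambda$. Partition that square into $N=O(\varepsilon^{-2})$ cells of diameter at most $\varepsilon\lambda$.

Put $g=\lceil|B_Q|/N\rceil$. Split the blue clients of each cell into groups of size $g$ and at most one smaller group. The number $k$ of groups satisfies $k\le|B_Q|/g+N\le2N$. Also $gk\le4|B_Q|$: this is clear if $g=1$, and otherwise $g\le2|B_Q|/N$.

Apply Lemma 5 with $X=R_Q$ and with $Y$ consisting of one representative of each group. Add the edges of $E_1$. For each edge $r'y\in E_2$, join $r'$ to every member of the group of $y$. The number of edges added for $Q$ is at most

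$$|E_1|+g|E_2|\ \le\ (3|R_Q|+72|B_Q|)\,H_{2N}.$$

By (1), the total over all squares is $O(n\log(2/\varepsilon))$.

Finally, let $(r,b)$ be a hard pair and $L=|rb|$. Let $Q$ be the square given by Lemma 4, and let $y$ represent the group of $b$. Then $|yb|\le\varepsilon\lambda\le\varepsilon L/4$. Take the walk $r,h,r',y$ from Lemma 5 and replace its last vertex by $b$. The result is a walk in our graph, of length at most

$$3|ry|+|yb|\ \le\ 3L+4|yb|\ \le\ (3+\varepsilon)L .$$

Lemma 3 completes the proof. ∎

Theorem 2 concerns size only, and no near-linear running time is claimed for it. Together with the lower bound in [6], it places the optimal worst-case number of edges per point between $\Omega(\log\log\varepsilon^{-1})$ and $O(\log\varepsilon^{-1})$ as $\varepsilon\to0$.
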